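# Locating a change in a nonparametric regression or autoregression: the minimax rate, and the limit law of the Mohr–Selk estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mohr and Selk showed that a fixed change in a nonparametric regression function can be located with error $O_P(1)$ when the covariates are stationary on each side of the change. For autoregressions they proved only consistency, and they left the limit distribution open. We prove the $O_P(1)$ rate for autoregressions and derive the limit law. We then let the change shrink. For $\gamma$-smooth functions on $\mathbb R^d$ and a change of $L^2$-size $\kappa$, at distance at least $\Delta$ from the ends of the sample, put
$$\rho=\kappa^{-2}+\Delta^{-1}\kappa^{-4-d/\gamma}.$$
The minimax error is of order $\rho$ if $\rho\ll\Delta$, and of order $n$ if $\rho\gg\Delta$. This holds for both regression and autoregression. An estimator that knows none of $\gamma,\kappa,\Delta$ attains the rate $\rho$ whenever $\rho\log^3n=o(\Delta)$.

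## 1. Introduction

We observe $(X_t,Y_t)\in\mathbb R^d\times\mathbb R$ for $t=1,\dots,n$, with
$$Y_t=m_{i(t)}(X_t)+U_t,\qquad E[U_t\mid X_t]=0 .$$
Here $i(t)=1$ for $t\le\tau$ and $i(t)=2$ for $t>\tau$, and the aim is to estimate $\tau$. Write $g=m_1-m_2$. The *autoregressive case* is $X_t=(Y_{t-1},\dots,Y_{t-d})$.

### Previous results

Mohr and Selk [1] take $g$ fixed and $\tau=\lfloor ns_0\rfloor$. Building on [2], their Theorem 3.2 gives error $O_P(1)$ for $\tau$, that is, $O_P(1/n)$ for $s_0$. It requires the law of $X_t$ to be constant on each side of $\tau$, which excludes general autoregressions. For these, their Theorem 4.1 gives only consistency. Another consistent estimator for mixing regression data is given in [3].

For shrinking changes in dependent nonparametric data, the closest result I know is that of Madrid Padilla et al. [4]. They allow several changes, at spacings of order $n$, in a $\gamma$-Hölder density on $\mathbb R^p$. For a density jump of $L^2$-size $\kappa$ they obtain error $O_P(\kappa^{-2-p/\gamma})$ and limit laws. The jump must exceed the estimation rate $n^{-\gamma/(2\gamma+p)}$. To apply this to $(X_t,Y_t)$ one needs a smooth joint density that is piecewise constant in time.

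For a mean change $\delta$ in independent $D$-dimensional vectors, dimension-dependent rates are known [5, 6, 7]. In particular, Wang and Shao [7] obtain error $D/(n|\delta|^4)$ for small changes. These results anticipate the form of $\rho$, but do not cover regression with dependent or lagged covariates.

### What is new

1. **Theorem 1** contains Theorem 3.2 of [1]. It extends that theorem to autoregressions of any order and gives the limit distribution.
2. **Theorem 2** determines the minimax rate for all small change sizes and all smoothness levels, including changes near the ends of the sample. The upper and lower bounds match up to constants, also for autoregressions. Above the estimation threshold the rate is $\kappa^{-2}$, and localization remains possible down to the smaller testing threshold.
3. A single estimator attains this rate adaptively. For a fixed change it has error $O_P(1)$ with no smoothness assumption.

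**Notation.** Time intervals are sets of integers, and $p_t$ is the density of $X_t$. Let $\mathcal G_t=\sigma(X_u,Y_u:1\le u\le t)$, which is trivial for $t\le0$. Let $\alpha(k)$ and $\beta(k)$ be the strong mixing and absolute regularity coefficients between $\mathcal G_t$ and $\sigma(X_u,Y_u:u\ge t+k)$, maximized over $t$. The law of the data may depend on $n$. Constants $c,C>0$ may change from line to line.

## 2. Results

### 2.1 The Mohr–Selk estimator

Let $m_1,m_2$ and $s_0\in(0,1)$ be fixed, and let $\tau=\lfloor ns_0\rfloor$. Take a pilot estimator $\hat m_n$ (Nadaraya–Watson in [1]) and cubes $J_n=[-c_n,c_n]^d$ with $c_n\to\infty$. Put
$$T_k(z)=\sum_{t\le k}(Y_t-\hat m_n(X_t))\,1\{X_t\in J_n,\ X_t\le z\}.$$
Let $\|\cdot\|$ be the supremum norm over $z\in[-\infty,\infty]^d$, and let $\hat k$ be the smallest maximizer of $\|T_k\|$ over $0\le k\le n$. The estimator of [1] is $\hat k/n$.

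Write $I^1_\ell=(\tau-\ell,\tau]$, $I^2_\ell=(\tau,\tau+\ell]$, $n_1=\tau$ and $n_2=n-\tau$. We assume:

- **(A1)** For some $b>1$ and $\bar\alpha>0$, uniformly in $n,t,k$, we have $E(|U_t|+|g(X_t)|)^b\le C$ and $\alpha(k)\le Ck^{-\bar\alpha}$.
- **(A2)** There are densities $f_1,f_2$, with $gf_1f_2$ not a.e. zero, such that for $i=1,2$
$$\lim_{L\to\infty}\limsup_{n\to\infty}\max_{L\le\ell\le n_i}\Big\|\frac1\ell\sum_{t\in I^i_\ell}p_t-f_i\Big\|_{L^1}=0 .$$
- **(A3)** $\sup_{J_n}|\hat m_n-m_2-w_ng|\to0$ in probability, where $w_n=\sum_{t\le\tau}p_t/\sum_{t\le n}p_t$.

With the convention $0/0=0$, define
$$\bar f=s_0f_1+(1-s_0)f_2,\qquad w=\frac{s_0f_1}{\bar f},\qquad \bar m=m_2+wg,\qquad G(z)=\int_{x\le z}\frac{gf_1f_2}{\bar f}\,dx .$$
By (A2), $\|G\|>0$. For the limit law we add:

- **(A4)** $|G|$ has a unique maximizer $z^*\in[-\infty,\infty]^d$. There is a process $(X_t^*,Y_t^*)_{t\in\mathbb Z}$ such that, for each $L$, $(X_{\tau+t},Y_{\tau+t})_{|t|\le L}$ converges in total variation to $(X_t^*,Y_t^*)_{|t|\le L}$. Almost surely, $\bar f(X_t^*)>0$ and the law of $Y_t^*$ given $X_t^*$ and the past has no atoms.

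**Theorem 1.**

(a) Under (A1)–(A3), $\hat k-\tau=O_P(1)$.

(b) Assume also (A4). Define a two-sided walk by $W(0)=0$ and
$$W(t)-W(t-1)=\operatorname{sign}(G(z^*))\,(Y_t^*-\bar m(X_t^*))\,1\{X_t^*\le z^*\},\qquad t\in\mathbb Z .$$
Then $W$ almost surely has a smallest maximizer, and $\hat k-\tau$ converges to it in distribution.

**Relation to [1].** The hypotheses of [1] imply (A1), since they require $b>2$ and a lower bound on $\bar\alpha$. Their Lemma A.1 and bandwidth condition give (A3), with a polynomial rate that we do not need. Their stationarity assumptions (X1) and (X2) make the limit in (A2) trivial. Their condition (F) makes $g$ continuous and the densities positive. So part (a) contains their Theorem 3.2.

For autoregressions, their condition (X3) states that $p_t=f_1$ for $t\le\tau$ and that $n_2^{-1}\sum_{k\le n_2}p_{\tau+k}\to f_2$ pointwise. Suppose each regime has a fixed Markov transition law, as when $U_t=\sigma_{i(t)}(X_t)\varepsilon_t$ with i.i.d. $\varepsilon_t$. Then $p_{\tau+k}$ does not depend on $n$. Since $n_2$ runs through all large integers, Scheffé's lemma gives the limit in (A2). The identifiability condition on $gf_1f_2$ is also used in their consistency proof. Thus, for such autoregressions, their Theorem 4.1 holds with the rate $O_P(1/n)$.

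In their Gaussian AR(1) example, $g$ is linear and $f_1f_2/\bar f$ is even, so (A4) holds with $z^*=0$.

### 2.2 The minimax rate

Now everything may depend on $n$. Let $Q=[-1,1]^d$, and write $\|\cdot\|_2$ for the norm of $L^2(Q)$. The covariates need not lie in $Q$. For a constant $K\ge1$, consider the following conditions.

- **(C1)** $E[U_t\mid\mathcal G_{t-1},X_t]=0$. For $x\in Q$, $|m_i(x)|\le K$ and $E[Y_t^2\mid X_t=x]\le K$.
- **(C2)** $\sum_{k\ge1}\beta(k)^{1/2}\le K$. For $k\ge K$, $X_t$ has a conditional density $p_{t,k}$ given $\mathcal G_{t-k}$, and $p_{t,k}\le K$ on $Q$.
- **(C3)** There are $f_1,f_2:Q\to[1/K,K]$ with $\sum_t\|p_t-f_{i(t)}\|_2\le K$.

Only second moments are needed, the noise variance may vary with both $t$ and $x$, and the densities need not be smooth. For example, Doeblin's condition gives (C1)–(C3) for autoregressions with bounded $m_i$, Gaussian innovations and a stationary start.

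Let $\gamma>0$, $0<\kappa\le1$, and let $\Delta$ be an integer with $4\le\Delta\le n/3$. Let $\mathcal P$ be the class of models satisfying (C1)–(C3) and
$$\|m_1\|_{C^\gamma(Q)},\ \|m_2\|_{C^\gamma(Q)}\le K,\qquad \|g\|_2\ge\kappa,\qquad \min(\tau,n-\tau)\ge\Delta .$$
Here $C^\gamma$ is the usual Hölder space. Put $\rho=\kappa^{-2}+\Delta^{-1}\kappa^{-4-d/\gamma}$.

**Theorem 2.** In (a)–(c), $C$ depends only on $d,\gamma,K$.

(a) *Lower bound.* Let $K\ge K_0(d,\gamma)$ and $\kappa\le\kappa_0(d)$. For every estimator $\tilde\tau$ and every integer $1\le r\le\Delta$,
$$\sup_{\mathcal P}P\Big(|\tilde\tau-\tau|\ge \frac r2\Big)\ge\frac12-C\sqrt{\frac r\rho},\qquad 
\sup_{\mathcal P}P\Big(|\tilde\tau-\tau|\ge \frac n6\Big)\ge\frac12-C\sqrt{\frac\Delta\rho}.$$
Both bounds hold on the subclass with i.i.d. covariates, and also on the subclass of autoregressions.

(b) *Upper bound.* There is an estimator $\tilde\tau$, depending on the parameters of $\mathcal P$, such that for all $x>0$
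$$\sup_{\mathcal P}P(|\tilde\tau-\tau|\ge x\rho)\le C\Big(\frac1x+\frac\rho\Delta\Big).$$

(c) *Adaptation.* The estimator $\hat\tau$ of Section 4.1 uses none of $\gamma,K,\kappa,\Delta$. For all $x>0$ it satisfies
$$\sup_{\mathcal P}P(|\hat\tau-\tau|\ge x\rho)\le C\Big(\frac1x+\frac{\rho\log^3n}\Delta+\frac1{\log n}\Big).$$

(d) *No smoothness.* Assume only (C1)–(C3), with $K,m_i,f_i$ fixed and $\|g\|_2>0$. If $\min(\tau,n-\tau)/\log^3n\to\infty$, then $\hat\tau-\tau=O_P(1)$.

There are therefore three regimes.

| Size of the change | Minimax error for $\tau$ |
|---|---|
| $\kappa\gtrsim\Delta^{-\gamma/(2\gamma+d)}$ | $\kappa^{-2}$ |
| $\Delta^{-2\gamma/(4\gamma+d)}\ll\kappa\lesssim\Delta^{-\gamma/(2\gamma+d)}$ | $\Delta^{-1}\kappa^{-4-d/\gamma}$ |
| $\kappa\ll\Delta^{-2\gamma/(4\gamma+d)}$ | $n$ |

## 3. Proof of Theorem 1

The rate follows from a uniform strong law started at $\tau$, with no need for exact stationarity. Call an array $\xi_{n,\ell}$, $\ell\le n_i$, *negligible* if for every $\epsilon>0$
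$$\lim_{L\to\infty}\limsup_{n\to\infty}P\Big(\max_{L\le\ell\le n_i}|\xi_{n,\ell}|>\epsilon\Big)=0 .$$

**Lemma 3.** Under (A1)–(A3), the following arrays are negligible:
$$\Big\|\frac{T_\tau-T_{\tau-\ell}}\ell-(1-s_0)G\Big\|,\qquad \Big\|\frac{T_{\tau+\ell}-T_\tau}\ell+s_0G\Big\| .$$

*Proof.* Replacing $\hat m_n$ by $m_2+w_ng$ changes each average by at most the supremum in (A3). After this replacement the summands are $e_t1\{X_t\le z\}$, where
$$e_t=\big[U_t+(1\{t\le\tau\}-w_n(X_t))g(X_t)\big]1\{X_t\in J_n\}.$$
Note that $|e_t|\le H_t:=|U_t|+|g(X_t)|$. Fix $i\in\{1,2\}$.

*Step 1: a scalar law.* Let $V_t$ be a function of $(X_t,Y_t)$ with $0\le V_t\le H_t$. Put $S_\ell=\sum_{t\in I_\ell^i}V_t$, and set $S_\ell=S_{n_i}$ for $\ell>n_i$. We may assume $\bar\alpha<1$.

For $B>0$ we have $E(V_t-B)_+\le CB^{1-b}$. For $t\ne u$ we have $|\mathrm{Cov}(V_t\wedge B,V_u\wedge B)|\le4B^2\alpha(|t-u|)$. Taking $B=\ell^{\bar\alpha/4}$ gives, for some $\nu>0$,
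$$E|S_\ell-ES_\ell|\le C\ell\,(B^{1-b}+B\ell^{-\bar\alpha/2})\le C\ell^{1-\nu}.$$
As in Etemadi's proof of the strong law, let $\ell_k=\lfloor L(1+\epsilon)^k\rfloor$. For $\ell_k\le\ell\le\ell_{k+1}$, monotonicity gives
$$|S_\ell-ES_\ell|\le|S_{\ell_k}-ES_{\ell_k}|+|S_{\ell_{k+1}}-ES_{\ell_{k+1}}|+C(\ell_{k+1}-\ell_k).$$
Summing the first two terms over $k$,
$$E\sup_{\ell\ge L}\frac{|S_\ell-ES_\ell|}\ell\le C_\epsilon L^{-\nu}+C(\epsilon+1/L).$$
Since $\epsilon$ is arbitrary, $(S_\ell-ES_\ell)/\ell$ is negligible.

*Step 2: the means.* Let $\bar p$ be the average of $p_t$ over $I_\ell^i$. The average of $e_t1\{X_t\le z\}$ over $I^i_\ell$ has mean
$$\int_{x\le z}(1\{i=1\}-w_n)\,g\,1_{J_n}\,\bar p\,dx .$$
We have $\int|g|^b\bar p\le C$, and Fatou's lemma gives $\int|g|^bf_i\le C$. By Hölder's inequality, replacing $\bar p$ by $f_i$ costs at most $C\|\bar p-f_i\|_{L^1}^{1-1/b}$, which is negligible.

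With $\bar f_n=n^{-1}\sum_tp_t$, condition (A2) gives
$$\int|w_n-w|\bar f\le\|\bar f-\bar f_n\|_{L^1}+\|w_n\bar f_n-w\bar f\|_{L^1}\to0. \tag{1}$$
Since $f_i\le C\bar f$, replacing $w_n$ by $w$ and $1_{J_n}$ by $1$ costs $o(1)$, uniformly in $z$. The resulting integral is $(1-s_0)G(z)$ for $i=1$, and $-s_0G(z)$ for $i=2$.

*Step 3: uniformity in $z$.* Given $\epsilon>0$, use marginal quantiles of $f_i$ to choose a finite grid with the following property. Every $z$ lies between grid points $z'\le z\le z''$ for which $\Gamma=\{x\le z''\}\setminus\{x\le z'\}$ satisfies $\int_\Gamma f_i\le\epsilon$.

Moving from $z$ to $z'$ changes the average by at most the average of $H_t1\{X_t\in\Gamma\}$. By Hölder's inequality, the mean of the latter is at most $C(\epsilon+\|\bar p-f_i\|_{L^1})^{1-1/b}$. Apply Step 1 to the finitely many choices $V_t=e_t^\pm1\{X_t\le z'\}$ and $V_t=H_t1\{X_t\in\Gamma\}$, and let $\epsilon\downarrow0$. ∎

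**Proof of (a).** The final comparison uses the convexity idea of [2]. Let $\epsilon=\frac14\min(s_0,1-s_0)\|G\|$. Lemma 3 with $\ell=\tau$ gives $T_\tau/n\to s_0(1-s_0)G$ uniformly, in probability.

For large $L$ and then large $n$, the following therefore hold with probability arbitrarily close to one. Both arrays in Lemma 3 are at most $\epsilon$ for all $\ell\ge L$, and
$$\|T_\tau/n_1-(1-s_0)G\|\le\epsilon,\qquad\|T_\tau/n_2-s_0G\|\le\epsilon .$$
On this event take $L\le\ell\le n_i$. Let $k=\tau-\ell$ if $i=1$, and $k=\tau+\ell$ if $i=2$. Then $\|T_k-(1-\ell/n_i)T_\tau\|\le2\epsilon\ell$ and $\|T_\tau\|/n_i\ge3\epsilon$. Hence
$$\|T_k\|\le(1-\ell/n_i)\|T_\tau\|+2\epsilon\ell\le\|T_\tau\|-\epsilon\ell ,$$
so $|\hat k-\tau|<L$. ∎

**Proof of (b).** Let $\varsigma=\operatorname{sign}G(z^*)$ and $W_n(k)=\varsigma\,(T_{\tau+k}(z^*)-T_\tau(z^*))$. Fix $L$.

*Reduction to $z^*$.* For $|k|\le L$, let $z_k$ maximize the finite-valued function $|T_{\tau+k}|$. We have $T_{\tau+k}/n\to s_0(1-s_0)G$ uniformly in probability, and $G$ is continuous on the compact set $[-\infty,\infty]^d$. Hence $z_k\to z^*$ in probability, and $T_{\tau+k}(z_k)$ has sign $\varsigma$ with probability tending to one.

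Each $X_t^*$ has a density, being a total variation limit of variables with densities. So, with probability tending to one, $1\{X_{\tau+t}\le z_k\}=1\{X_{\tau+t}\le z^*\}$ for all $|t|,|k|\le L$. On these events, both outer terms in
$$\varsigma(T_{\tau+k}-T_\tau)(z_0)\le\|T_{\tau+k}\|-\|T_\tau\|\le\varsigma(T_{\tau+k}-T_\tau)(z_k)$$
equal $W_n(k)$. Thus, with probability tending to one,
$$\|T_{\tau+k}\|-\|T_\tau\|=W_n(k)\quad\text{for all }|k|\le L. \tag{2}$$

*Convergence on $[-L,L]$.* The law of $X_t^*$ is absolutely continuous with respect to $\bar f\,dx$. By (1), (A3) and (A4), the vector $(W_n(k))_{|k|\le L}$ converges in law to $(W(k))_{|k|\le L}$. This convergence is joint with that of the indicators $1\{X_{\tau+t}\le z^*\}$.

The walks have flat stretches, so ties need attention. Let $k<k'$. If all indicators in $(k,k']$ vanish, the walk takes the same value at $k$ and $k'$, both for $W_n$ and for $W$. Otherwise, let $t$ be the last index in $(k,k']$ with $X_t^*\le z^*$. Then $W(k')-W(k)$ equals $\varsigma Y_t^*$ plus a function of $X_t^*$ and the past. For each possible $t$, this expression is almost surely nonzero by (A4).

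The signs of all pairwise differences therefore converge jointly in law. So does the smallest maximizer on $[-L,L]$.

*Removing $L$.* Let $\epsilon$ be as in (a). By Lemma 3 and the portmanteau theorem,
$$P\Big(\max_{L\le|k|\le L'}W(k)/|k|\le-\epsilon\Big)\to1\quad\text{as }L\to\infty,$$
uniformly in $L'>L$. Hence $W(k)\to-\infty$ almost surely as $|k|\to\infty$, and $W$ has a smallest maximizer. Combining this with (2) and part (a), and letting $L\to\infty$, proves (b). ∎

## 4. The upper bounds in Theorem 2

### 4.1 The estimator

We learn a direction of change from the two ends of the sample, validate it on further blocks, and run a one-dimensional CUSUM on the middle. Projection after sample splitting is familiar from Wang and Samworth [8]. Products of covariate features with the response are used for linear models in [9].

For $j\ge0$, let $\phi^j$ be the vector of an $L^2(Q)$-orthonormal basis of the polynomials of degree at most $2^{j+1}$ in each variable. Set $\phi^j=0$ outside $Q$, and put
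$$Z_t^j=\big(\phi^j(X_t),\,Y_t\phi^j(X_t)\big)\in\mathbb R^{D_j},\qquad D_j=2(2^{j+1}+1)^d .$$
Write $\bar Z^j(A)$ for the average of $Z^j_t$ over $t\in A$. For an integer $1\le\ell\le n/8$, define five blocks:
$$A_1=(0,\ell],\quad B_1=(2\ell,3\ell],\quad I=(4\ell,n-4\ell],\quad B_2=(n-3\ell,n-2\ell],\quad A_2=(n-\ell,n].$$
Given a set $\mathcal J$ of $M$ levels, proceed as follows.

1. For $j\in\mathcal J$, let $\hat v_j$ be the unit vector in the direction of $\hat\delta_j=\bar Z^j(A_2)-\bar Z^j(A_1)$. If $\hat\delta_j=0$, use a fixed unit vector.
2. Let $\hat a(\ell)=\max_{j\in\mathcal J}\langle\hat v_j,\bar Z^j(B_2)-\bar Z^j(B_1)\rangle$, and let $\hat\jmath$ be the smallest level attaining the maximum.
3. Let $\hat\tau(\ell)$ be the smallest minimizer, over $4\ell\le k\le n-4\ell$, of
$$\sum_{t=4\ell+1}^k\Big\langle\hat v_{\hat\jmath},\ Z_t^{\hat\jmath}-\tfrac12\bar Z^{\hat\jmath}(B_1)-\tfrac12\bar Z^{\hat\jmath}(B_2)\Big\rangle . \tag{3}$$

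For the adaptive estimator take $\mathcal J=\{j\ge0:2^{jd}\le n^3\}$. Let $\hat\ell$ be the largest power of two $\ell\in[2,n/8]$ with
$$\hat a(\ell)>\sqrt{(\log n)^3/\ell}, \tag{4}$$
and set $\hat\tau=\hat\tau(\hat\ell/2)$. If there is no such $\ell$, set $\hat\tau=\lfloor n/2\rfloor$.

### 4.2 Noise and signal

Define
$$\mu_i^j=\Big(\int_Q\phi^jf_i,\ \int_Q\phi^jm_if_i\Big),\qquad \delta_j=\mu_2^j-\mu_1^j,\qquad \xi_t^j=Z_t^j-\mu^j_{i(t)} .$$

**Lemma 4.** Under (C1)–(C3) there is $\sigma=\sigma(K)$ such that, for every $j$, every unit vector $v$ and all $0\le s<s'\le n$,
$$E\max_{s<k\le s'}\Big|\sum_{t=s+1}^k\langle v,\xi_t^j\rangle\Big|^2\le\sigma^2(s'-s). \tag{5}$$

*Proof.* Write $\zeta_t=\langle v,Z_t^j\rangle=\varphi(X_t)+\chi(X_t)Y_t$. The functions $\varphi,\chi$ vanish outside $Q$ and satisfy $\|\varphi\|_2^2+\|\chi\|_2^2=1$. Condition (C2) implies $p_t\le K$ on $Q$, so $E\zeta_t^2\le2K^2$.

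The function $F_t=\varphi+\chi m_{i(t)}$ has $\|F_t\|_2\le2K$. For $k\ge K$, condition (C1) gives
$$E[\zeta_t\mid\mathcal G_{t-k}]-E\zeta_t=\int_QF_t\,(p_{t,k}-p_t).$$
Moreover,
$$E\|p_{t,k}-p_t\|_2^2\le K\,E\|p_{t,k}-p_t\|_{L^1}\le2K\beta(k).$$
So the $L^2(P)$-norm of $E[\zeta_t\mid\mathcal G_{t-k}]-E\zeta_t$ is at most $b_k$, where $b_k=2K$ for $k<K$ and $b_k=2K\sqrt{2K\beta(k)}$ otherwise. By (C2), $\sum_kb_k\le C(K)$.

Use the standard mixingale decomposition
$$\zeta_t-E\zeta_t=\sum_{k\ge0}\big(E[\zeta_t\mid\mathcal G_{t-k}]-E[\zeta_t\mid\mathcal G_{t-k-1}]\big).$$
For fixed $k$, the terms are martingale differences in $t$, each of norm at most $b_k$. By the inequalities of Doob and Minkowski, the maximal centered partial sum has norm at most $2\sqrt{s'-s}\sum_kb_k$. Finally, (C3) gives $\sum_t|E\zeta_t-\langle v,\mu^j_{i(t)}\rangle|\le2K^2$. ∎

**Lemma 5.** There is a level $j_0$, depending only on $d,\gamma,K,\kappa$, such that $D_{j_0}\le C\kappa^{-d/\gamma}$ and $|\delta_{j_0}|\ge c\kappa$ throughout $\mathcal P$.

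*Proof.* By Jackson's theorem, there are polynomials $\tilde m_i$ of degree at most $2^j$ in each variable with $\sup_Q|m_i-\tilde m_i|\le C2^{-j\gamma}$. Put $\chi=\tilde m_2-\tilde m_1$. Let $v$ be the coefficient vector of the pair $(-\chi\tilde m_1,\chi)$ in the basis $\phi^j$. Then $|v|\le C\|\chi\|_2$, and
$$\langle v,\delta_j\rangle=\int_Q\chi^2f_2+\int_Q\chi(m_2-\tilde m_2)f_2-\int_Q\chi(m_1-\tilde m_1)f_1\ \ge\ \frac{\|\chi\|_2^2}K-C2^{-j\gamma}\|\chi\|_2 .$$
Also $\|\chi\|_2\ge\kappa-C2^{-j\gamma}$. Let $j_0$ be the least $j$ with $2^{-j\gamma}\le c'\kappa$, for a sufficiently small constant $c'$. Then $|\delta_{j_0}|\ge\langle v,\delta_{j_0}\rangle/|v|\ge c\kappa$. ∎

### 4.3 An oracle inequality

**Proposition 6.** Assume (5) and $4\ell\le\min(\tau,n-\tau)$. Put
$$R=\min_{j\in\mathcal J}\Big(\frac{\sigma^2}{|\delta_j|^2}+\frac{\sigma^4D_j}{\ell|\delta_j|^4}\Big).$$
There is an absolute constant $C$ such that, for all $r>0$,
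$$\max\Big\{P\big(|\hat\tau(\ell)-\tau|\ge r\big),\ P\big(\hat a(\ell)\le\sigma/\sqrt r\big)\Big\}\le CR\Big(\frac1r+\frac M\ell\Big)+4\beta(\ell).$$

*Proof.* The five blocks are separated by gaps of length $\ell$. Splitting them off one at a time shows that their joint law is within total variation distance $4\beta(\ell)$ of the product of their marginal laws. We work under that product law. Inequality (5) remains valid within each block. Write $\hat a=\hat a(\ell)$.

*Validation error.* Let $u_{ij}=\langle\hat v_j,\bar\xi^j(B_i)\rangle$ and $u=\max_{i,j}|u_{ij}|$. By (5),
$$E[u^2\mid A_1,A_2]\le2M\sigma^2/\ell, \tag{6}$$
where conditioning on a block means conditioning on its data. This bound holds wherever $\tau$ lies.

*Localization.* For $t$ in regime $i$, the summand in (3) equals
$$\langle\hat v_{\hat\jmath},\xi_t^{\hat\jmath}\rangle+(-1)^i\hat a/2-u_{i\hat\jmath}.$$
Put $\epsilon=\hat a/2-u$, and suppose $\epsilon>0$. If $\hat\tau(\ell)=\tau\pm k$ with $k\ge1$, then the sum of the $k$ noise terms between $\tau$ and $\hat\tau(\ell)$ has absolute value at least $\epsilon k$.

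Condition on the four outer blocks, and apply (5) on each range $2^qr\le k<2^{q+1}r$. The side after $\tau$ contributes at most
$$\sum_{q\ge0}\frac{\sigma^22^{q+1}r}{(\epsilon2^qr)^2}=\frac{4\sigma^2}{\epsilon^2r}.$$
A backward partial sum is a difference of two forward ones, so the other side contributes at most four times as much. Thus, on $\{\epsilon>0\}$,
$$P\big(|\hat\tau(\ell)-\tau|\ge r\mid A_1,A_2,B_1,B_2\big)\le\frac{20\sigma^2}{\epsilon^2r}. \tag{7}$$

*The learned direction.* Assume $R<\infty$, fix a level attaining $R$, and drop its index. By (5), $E\langle v,\hat\delta-\delta\rangle^2\le4\sigma^2/\ell$ for every unit vector $v$. Hence $E|\hat\delta|^2\le2|\delta|^2+8\sigma^2D/\ell$. By Chebyshev's inequality, the event
$$E_1=\{\langle\hat\delta,\delta\rangle\ge|\delta|^2/2\}$$
has $P(E_1^c)\le16R/\ell$. On $E_1$, the projected jump $a=\langle\hat v,\delta\rangle$ is at least $|\delta|^2/(2|\hat\delta|)$. Therefore
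$$E\big[\sigma^2a^{-2}1_{E_1}\big]\le\frac{4\sigma^2E|\hat\delta|^2}{|\delta|^4}\le32R. \tag{8}$$

Let $E_2=\{u\le a/8\}$. By (6) and (8), $P(E_1\setminus E_2)\le CMR/\ell$. On $E_1\cap E_2$,
$$\hat a\ge a-2u\ge3a/4,\qquad \epsilon\ge a/4 .$$
The bound for $\hat\tau(\ell)$ now follows from (7) and (8). The bound for $\hat a$ follows from (8) and Markov's inequality. ∎

**A confidence interval.** Suppose a valid $\sigma$ in (5) and a valid $\ell$ are known. For $\eta\in(0,1)$ put
$$\hat\epsilon=\Big(\hat a(\ell)/2-2\sigma\sqrt{M/(\eta\ell)}\Big)_+,\qquad \hat r=\frac{40\sigma^2}{\eta\hat\epsilon^2}\in(0,\infty].$$
By (6) and (7), the interval $\hat\tau(\ell)\pm\hat r$ covers $\tau$ with probability at least $1-\eta-4\beta(\ell)$, whatever the size of the change. By Proposition 6, $\hat r=O_P(R)$ when $MR/\ell\to0$ and $\beta(\ell)\to0$.

### 4.4 Proof of Theorem 2(b)–(d)

Note that $\rho\ge1$. Since $\beta$ is nonincreasing, (C2) gives $\beta(\ell)\le K^2/\ell^2$. By Lemma 5,
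$$R\le C\rho\quad\text{whenever }j_0\in\mathcal J\text{ and }\ell\ge\Delta/16. \tag{9}$$

**(b)** Apply Proposition 6 with $\mathcal J=\{j_0\}$ and $\ell=\lfloor\Delta/4\rfloor$.

**(c)** We may assume that $n$ exceeds a large constant and that $\rho\log^3n\le\Delta$, since otherwise the bound is trivial. Then $\kappa^{-d/\gamma}\le\rho\Delta\le n^2$, so $j_0\in\mathcal J$. Also $M\le C\log n$. Let $\ell_0$ be the power of two with
$$4\ell_0\le\min(\tau,n-\tau)<8\ell_0 .$$

If $\ell\ge4\ell_0$, then $B_1$ and $B_2$ lie in the same regime, so $\hat a(\ell)\le2u$. By (6) and the comparison with the product law, (4) holds with probability at most $8M\sigma^2/\log^3n+4\beta(\ell)$. Summing over powers of two, the probability that any such $\ell$ satisfies (4) is at most $C/\log n+C/\Delta^2$.

Next apply Proposition 6 at $\ell_0$ with $r=\sigma^2\ell_0/\log^3n$. By (9), $\ell_0$ fails (4) with probability at most $C\rho\log^3n/\Delta$.

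Outside these two events, $\hat\ell\in\{\ell_0,2\ell_0\}$. So $\hat\tau$ equals $\hat\tau(\ell_0/2)$ or $\hat\tau(\ell_0)$. Apply Proposition 6 and (9) to these two deterministic block lengths, with $r=x\rho$.

**(d)** Polynomials are dense in $L^2(Q)$. If every $\delta_j$ vanished, then $f_1=f_2$ and $m_1f_1=m_2f_2$ a.e. on $Q$, contradicting $\|g\|_2>0$. So some fixed level has $\delta_j\ne0$, and $R=O(1)$ uniformly in $\ell$. Repeat the proof of (c) with that level in place of $j_0$, with $\rho=1$, and with $\Delta=\min(\tau,n-\tau)$. ∎

## 5. The lower bound in Theorem 2

We use Ingster's prior of bumps with random signs [10]. In an autoregression the design depends on these signs, so one cannot condition on the design and treat the cells separately. Instead we follow the posterior mean of the signs, which is a martingale with small increments.

### 5.1 The models

Fix a smooth function $\psi$, compactly supported in $(-1,1)^d$, odd in its last coordinate, with $\sup|\psi|=1$. Put
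$$h=\kappa/\|\psi\|_2,\qquad N=\lfloor h^{-1/\gamma}\rfloor,\qquad D=N^d,$$
and choose $\kappa_0$ so that $h\le1/6$. Divide $Q$ into $D$ equal cubes with centers $x_j$. For $\theta\in\{\pm1\}^D$ define
$$\psi_j(x)=\psi(N(x-x_j)),\qquad g_\theta=h\sum_j\theta_j\psi_j .$$
Then $\|g_\theta\|_2=\kappa$, $|g_\theta|\le1/6$, and $\|g_\theta\|_{C^\gamma}\le ChN^\gamma\le C$.

We treat two designs together. In the first, $X_t$ is uniform on $Q$ and independent of the past. In the second, $X_t=(Y_{t-1},\dots,Y_{t-d})$.

For an interval $S\subset(0,n]$, define $P_{S,\theta}$ as follows. Given $X_t$ and the past, $Y_t$ has density
$$\tfrac12\big(1+3\,1\{t\in S\}\,g_\theta(X_t)\,y\big),\qquad y\in[-1,1].$$
This density takes values in $[1/4,3/4]$ and has mean $1\{t\in S\}g_\theta(X_t)$. Extend the process to $t\le0$ with i.i.d. uniform $Y_t$. Revealing these extra variables can only help an estimator. Let $\mathcal H_t$ be generated by all observations up to time $t$.

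We check that $S=(0,\tau]$ and $S=(\tau,n]$ give members of $\mathcal P$ when $\Delta\le\tau\le n-\Delta$ and $K\ge K_0$. For the first design this is immediate. For the second:

- Since $\int g_\theta(x)\,dx_d=0$, if $X_t$ is uniform on $Q$ then so is $X_{t+1}$. Hence (C3) holds with $p_t=f_1=f_2=2^{-d}$.
- The $d$-step transition densities of $(X_t)$ lie between $4^{-d}$ and $(3/4)^d$. Doeblin's bound gives $\beta(k)\le(1-2^{-d})^{\lfloor(k-1)/d\rfloor}$, so (C2) holds.
- Condition (C1) holds by construction.

Let $\bar P_S$ be the average of $P_{S,\theta}$ over uniformly distributed $\theta$.

### 5.2 The information in one observation

Under this prior, let $\pi_t=E[\theta\mid\mathcal H_t]\in[-1,1]^D$, and let $j_t$ be the index of the cube containing $X_t$. For $t\in S$, the $\bar P_S$-density of $Y_t$ given $\mathcal H_{t-1}$ and $X_t$ is $\frac12(1+3\hat g_ty)$, where
$$\hat g_t=h\,\pi_{t-1,j_t}\,\psi_{j_t}(X_t).$$

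**Lemma 7.** In both designs, if $|S|\le2\Delta$ and $t\in S$, then $E\hat g_t^2\le C/\rho$ under $\bar P_S$.

*Proof.* The likelihood factorizes over the coordinates of $\theta$. So $\pi_t$ changes only at times $t\in S$, and only in coordinate $j_t$. By Bayes' formula, that coordinate moves from a value $\pi$ to
$$\frac{\pi+\lambda}{1+\pi\lambda},\qquad\lambda=3h\psi_{j_t}(X_t)Y_t .$$
Since $|\lambda|\le3h\le\frac12$, the move has size $|\lambda|(1-\pi^2)/(1+\pi\lambda)\le6h$. The process $(\pi_t)$ is a martingale with $\pi_t=0$ for $t\le0$. Therefore
$$E|\pi_t|^2\le36h^2|S|\quad\text{for all }t. \tag{10}$$

In the first design, $j_t$ is uniform and independent of $\mathcal H_{t-1}$. Hence $E\pi_{t-1,j_t}^2\le36h^2|S|/D$.

In the second design, go back $d$ steps:
$$|\pi_{t-1,j_t}|\le|\pi_{t-d-1,j_t}|+6h\sum_{k=1}^d1\{j_{t-k}=j_t\}.$$
Given the past, each $Y_s$ falls in any specified one of the $N$ subintervals of $[-1,1]$ with probability at most $3/(2N)$. Applying this successively for $s=t-d,\dots,t-1$ gives, for every $j$ and every $1\le k\le d$,
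$$P(j_t=j\mid\mathcal H_{t-d-1})\le\frac{(3/2)^d}D,\qquad P(j_{t-k}=j_t)\le\frac{(3/2)^d}D .$$
For the second inequality, note that $j_{t-k}=j_t$ requires each such $Y_s$ to fall in the same subinterval as the earlier value $Y_{s-k}$. Together with (10), we obtain
$$E\pi_{t-1,j_t}^2\le\frac{72(3/2)^dh^2(|S|+d^2)}D .$$

In both designs we also have $|\pi_{t-1,j_t}|\le1$. Since $h\asymp\kappa$ and $D\asymp\kappa^{-d/\gamma}$,
$$E\hat g_t^2\le Ch^2\min\Big(1,\frac{h^2\Delta}D\Big)\le C\min\big(\kappa^2,\ \Delta\kappa^{4+d/\gamma}\big)\le\frac C\rho .\qquad∎$$

### 5.3 Proof of Theorem 2(a)

The Kullback–Leibler divergence of $\frac12(1+3\hat g_ty)$ from the uniform density is at most the $\chi^2$-divergence, which equals $3\hat g_t^2$.

The laws $\bar P_{(0,\Delta+r]}$ and $\bar P_{(0,\Delta]}$ have the same one-step conditional distributions, except for those of $Y_t$ with $\Delta<t\le\Delta+r$. At those times the conditional distribution under the second law is uniform. The chain rule and Lemma 7 give
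$$\mathrm{KL}\big(\bar P_{(0,\Delta+r]}\,\big\|\,\bar P_{(0,\Delta]}\big)\le Cr/\rho .$$
In the same way, both $\bar P_{(0,\Delta]}$ and $\bar P_{(n-\Delta,n]}$ have divergence at most $C\Delta/\rho$ from $\bar P_\emptyset$. By Pinsker's inequality and the triangle inequality,
$$\mathrm{TV}\big(\bar P_{(0,\Delta+r]},\bar P_{(0,\Delta]}\big)\le C\sqrt{r/\rho},\qquad \mathrm{TV}\big(\bar P_{(0,\Delta]},\bar P_{(n-\Delta,n]}\big)\le C\sqrt{\Delta/\rho}.$$

The change points of the first pair differ by $r$. Those of the second pair differ by $n-2\Delta\ge n/3$. Under one member of each pair, any estimator errs by at least half this distance with probability at least $(1-\mathrm{TV})/2$. Each member is a mixture of laws in $\mathcal P$ with the chosen design, so both claimed bounds follow. ∎

## 6. Scope

Both theorems concern a single change. As in [1], the covariate law may change only at $\tau$, apart from a transient. Theorem 1 needs a uniformly consistent pilot estimator, and its limit law needs a unique maximizer of $|G|$. Theorem 2 assumes absolute regularity and bounded conditional densities, so its hypotheses and those of [1] are not nested. Its lower bound uses bounded, conditionally heteroscedastic errors. I do not claim that the factor $\log^3n$ in the range of adaptation is optimal.
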